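# Echoes and defects in the Calogero model with time-dependent statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the large-$N$ dynamics of the trapped Calogero gas when both the trap frequency and the exclusion parameter $\lambda>1/2$ depend on time. Such drives break the SO(2,1) symmetry behind the known exact solutions. For smooth protocols of arbitrary amplitude and rate, we prove that the state approaches a rescaled ground state carrying independent squeezed and displaced phonons. This gives the ground-state fidelity, the echo and the full defect statistics in closed form. Although ground states with different $\lambda$ become orthogonal as $N\to\infty$, the fidelity has a strictly positive limit whenever the cloud is matched to the trap. Modulating $\lambda$ opens parametric resonances at all even multiples of the trap frequency. At fixed relative modulation, stronger exclusion raises the fidelity, reversing the trend known for drives of the trap alone.

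## I. Introduction

Dynamical symmetries provide some of the few exact descriptions of driven interacting fluids. For a scale-invariant gas in a harmonic trap, SO(2,1) symmetry reduces any modulation of the trap to one differential equation for the size of the cloud [1,2]. The Calogero model [3] is an instructive example, because its coupling $\lambda$ also measures exclusion statistics.

Building on Refs. [1,4], Liégeois, Chitra and Defenu [5] obtained its ground-state fidelity and echo for periodic drives and for drives through the gapless point. Both equal a single-particle overlap raised to the power $N[1+\lambda(N-1)]$, so exclusion suppresses them. They named the modulation of $\lambda$ itself as an open direction. More recent exact results on Floquet dynamics, Krylov dynamics and transport [6–9] also keep the coupling fixed. A time-dependent Jastrow ansatz does not remove this restriction, since its consistency conditions force $\lambda$ to be constant [10].

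Time-dependent interactions are instead usually treated in a Luttinger liquid, where the echo is a product of Bogoliubov factors [11–13]. A related field theory describes breathing trapped gases [14]. These approaches assume a quadratic Hamiltonian. For many-body overlaps this is a strong assumption: a change of coupling disturbs every pair of neighbors, and one excitation outside the phonon sector suffices to make two states orthogonal. Indeed, the orthogonality catastrophe destroys adiabaticity in many large systems [15].

In this work, we derive the large-$N$ state from the microscopic Schrödinger equation, with no expansion in the coupling or in the drive. We recover the Luttinger product and find an additional factor caused by the edges of the cloud. The main new tool is an inequality for symmetric polynomials that is independent of the number of particles.

## II. Model, broken symmetry, and comoving frame

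We consider symmetric wave functions evolving under

$$H(t)=-\frac12\sum_i\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}\frac{\lambda(t)[\lambda(t)-1]}{(x_i-x_j)^2}+\frac{\omega^2(t)}2\sum_ix_i^2 .\tag{1}$$

The protocol is independent of $N$. We take $\omega^2$ real and continuous, and $\lambda>1/2$ twice continuously differentiable with $\dot\lambda(0)=0$. This range covers all couplings above the collapse threshold $-1/4$, with the Friedrichs boundary condition.

At fixed parameters the levels are $E_0+n\omega$, and we call $n$ the number of defects. The ground state is $\Psi_0(\lambda,\omega)\propto e^{-\omega\sum x_i^2/2}\prod_{i<j}|x_i-x_j|^\lambda$. The gas starts in $\Psi_0(\lambda_0,\bar\omega)$, where $\lambda_0=\lambda(0)$ and $\bar\omega=\omega(0)>0$.

We first remove the macroscopic motion. Let $\xi$ solve the generalized Ermakov equation

$$\ddot\xi+\omega^2\xi=\frac{\bar\omega^2\lambda^2}{\lambda_0^2\,\xi^3},\qquad \xi(0)=1,\quad\dot\xi(0)=0,\tag{2}$$

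and define a frequency, a time and a comoving ground state by

$$\omega_*=\frac{\bar\omega\lambda}{\lambda_0\xi^2},\qquad s=\int_0^t\omega_*\,dt,\qquad \Xi(t)=e^{i\dot\xi\sum x_i^2/2\xi}\,\Psi_0(\lambda,\omega_*).\tag{3}$$

Set $\beta=2\lambda$, $b=\ln\beta$ and $z_i=(2\bar\omega/\lambda_0N)^{1/2}x_i/\xi$. Then $|\Xi|^2$ is the Gaussian $\beta$ ensemble

$$d\mu\propto e^{-\beta\mathcal H}dz,\qquad \mathcal H=\frac N4\sum_iz_i^2-\sum_{i<j}\ln|z_i-z_j| .$$

We write $\langle\cdot\rangle$ for its average, $\nabla=(2/\beta N)^{1/2}\nabla_z$ and $\Delta=\nabla\cdot\nabla$. Primes on functions of time denote $d/ds$. Substituting $\psi=\Xi\,u(z,s)$ gives exactly, up to a global phase,

$$i\partial_su=Lu+\frac i2b'Wu,\qquad u(0)=1,\tag{4}$$

where

$$W=\beta(\mathcal H-\langle\mathcal H\rangle),\qquad L=-\Delta+\nabla W\cdot\nabla .$$

The operator $L$ counts defects above $\Xi$. By Hardy's inequality the comoving Hamiltonian has a $\lambda$-independent form domain, so the evolution is well defined [16].

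For constant $\lambda$ we have $u=1$, which is the solution used in Ref. [5]. Otherwise the last term of Eq. (4) is large, since $\langle W^2\rangle$ grows linearly with $N$.

## III. Defect production out of equilibrium

We begin with a heuristic picture, which is justified in the appendices. With $T_k$ the Chebyshev polynomials, define

$$\rho_k=\sum_iT_k(z_i/2)+\frac N2\delta_{k2},\qquad \phi_k=\sqrt{\frac{4\lambda}k}\,(\rho_k-m_k).\tag{5}$$

For even $k$ set $m_k=(1-\lambda)/2\lambda$ and $c_k=(\lambda k)^{-1/2}$. For odd $k$ set $m_k=c_k=0$. At large $N$ the $\phi_k$ are independent standard Gaussians, and $m_k$ reflects an order-one correction to the density that is singular at the edges [17].

Suppose each mode is an oscillator with Hamiltonian $k\,a_k^\dagger a_k$, where $\phi_k=a_k+a_k^\dagger$. At fixed particle positions $\partial_b\phi_k=\phi_k/2+c_k$, so a change of $\lambda$ both squeezes and displaces the vacuum. Writing $a_k(s)=A_ka_k(0)+B_ka_k^\dagger(0)+d_k$, we find

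$$\begin{aligned}A_k'&=-ikA_k+\tfrac12b'\bar B_k,\qquad B_k'=-ikB_k+\tfrac12b'\bar A_k,\\ d_k'&=-ikd_k+\tfrac12b'(\bar d_k+c_k),\end{aligned}\tag{6}$$

with $A_k(0)=1$ and $B_k(0)=d_k(0)=0$. Mode $k$ is then in the state proportional to

$$e^{\eta_ka_k^{\dagger2}/2+\gamma_ka_k^\dagger}|0\rangle,\qquad \eta_k=B_k/\bar A_k,\quad\gamma_k=d_k-\eta_k\bar d_k .\tag{7}$$

We denote its occupation probabilities by $p_k(n)$. Gronwall's inequality and one integration by parts give $B_k=O(k^{-1})$ and $d_k=O(k^{-3/2})$. Hence $\sum_k[1-p_k(0)]<\infty$, and we expect finitely many phonons however large $N$ is.

Our observables are those of Ref. [5], the fidelity $f(t)=|\langle\Psi_0(\lambda,\omega)|\psi(t)\rangle|^2$ and the echo $e(t)=|\langle\psi(0)|\psi(t)\rangle|^2$.

## IV. Drive protocols

We call the cloud *matched* at time $t$ if $\dot\xi=0$ and $\omega=\omega_*$. Then $\Xi$ is the instantaneous ground state. To construct matched protocols, choose any smooth $\xi>0$ with $\xi(0)=1$ and $\dot\xi=\ddot\xi=0$ at both ends, and read off $\omega^2$ from Eq. (2). The trap may open or invert on the way.

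The simplest choice is $\omega=\bar\omega\lambda/\lambda_0$, for which $\xi=1$ and the cloud is always matched. Within this family we examine slow ramps and periodic drives,

$$b(s)=\tilde b(\delta s)\qquad\text{and}\qquad b(s)=b(0)+h(\cos\Omega s-1).\tag{8}$$

## V. Results

For a list $\mathbf n=(n_1,n_2,\dots)$ with finitely many nonzero entries, let $\mathsf H_{\mathbf n}=\prod_k\mathrm{He}_{n_k}(\phi_k)/\sqrt{n_k!}$, where $\mathrm{He}_n$ are the monic Hermite polynomials.

**Theorem.** *For every protocol of Sec. II and every fixed $t$,*

$$\lim_{N\to\infty}|\langle \mathsf H_{\mathbf n}\Xi(t)|\psi(t)\rangle|^2=\prod_kp_k(n_k).\tag{9}$$

*These limits sum to one. In particular,*

$$\lim_{N\to\infty}|\langle\Xi(t)|\psi(t)\rangle|^2=\mathcal F(t)=\prod_{k=1}^\infty\frac{\exp\left[-|d_k|^2+\mathrm{Re}(\eta_k\bar d_k^{\,2})\right]}{|A_k|}>0 .\tag{10}$$

*For $0\le\alpha\le1$, the number $n$ of defects above $\Xi$ obeys*

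$$\lim_{N\to\infty}\mathbb E\,\alpha^n=\mathcal F\prod_{k=1}^\infty\frac{1}{\sqrt{1-\alpha^{2k}|\eta_k|^2}}\exp\frac{\alpha^k|\gamma_k|^2+\alpha^{2k}\mathrm{Re}(\bar\eta_k\gamma_k^2)}{1-\alpha^{2k}|\eta_k|^2}.\tag{11}$$

The proof occupies Appendices A–E. We now draw its consequences.

*Fidelity and echo.* At matched times $f\to\mathcal F$. Whenever $\lambda=\lambda_0$, $\xi=1$ and $\dot\xi=0$, we also have $e\to\mathcal F$.

To treat other times, express $H(t)$ through the SO(2,1) generators of the comoving frame. On states with bounded $n$, the diagonal generator is of order $N^2$ and the ladder operators are of order $N$. By the theorem, such states approximate $\psi$. For $\omega>0$, the number of defects in the actual trap therefore satisfies

$$\frac{n_{\rm trap}}{N^2}\to\lambda\,\frac{(\omega-\omega_*)^2+(\dot\xi/\xi)^2}{4\omega\omega_*}\tag{12}$$

in probability. Thus $f\to0$ at unmatched times, and Eq. (2) decides exactly which drives have a nonzero limiting fidelity.

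*Slow ramps.* For $\delta\to0$ at fixed $\delta s$, integration by parts in Eq. (6) gives $|B_k|\simeq|b'|/4k$ and $|d_k|\simeq|b'|c_k/2k$. The bounds $O(\delta/k)$ and $O(\delta/k^{3/2})$ are uniform, so we may sum over modes:

$$1-\mathcal F=b'^2\left[\frac{\pi^2}{192}+\frac{\zeta(3)}{32\lambda}\right]+o(\delta^2).\tag{13}$$

The statistics can thus be changed adiabatically, even when $N\to\infty$ is taken first.

*Periodic drives.* Let $h\to0$ with $\vartheta=h\Omega s/4$ fixed, and apply first-order averaging to Eq. (6). For $\Omega=2j$ with $j$ a positive integer, mode $j$ is squeezed, with $|A_j|\to\cosh\vartheta$. Mode $2j$ is displaced, with $|d_{2j}|^2\to\vartheta^2/2j\lambda_0$. All other $B_k$ and $d_k$ are $O(h/k)$. After a whole number of periods,

$$\lim_{h\to0}\lim_{N\to\infty}e=\frac{\exp(-\vartheta^2/2j\lambda_0)}{\cosh\vartheta}.\tag{14}$$

For all other $\Omega$ the limit is one. At constant $\lambda$, the only first-order resonance lies at twice the trap frequency. The resonances with $j\ge2$ are therefore a signature of the broken symmetry.

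*Role of exclusion.* Fix $\omega(t)$ and the ratio $\lambda(t)/\lambda_0$. Then $A_k$ and $B_k$ do not depend on $\lambda_0$, while $d_k\propto\lambda_0^{-1/2}$. Since $|\eta_k|<1$,

$$\mathcal F=e^{-D/\lambda_0}\prod_k|A_k|^{-1},\tag{15}$$

where $D$ is independent of $\lambda_0$ and is positive unless every $d_k$ vanishes. The product has the Luttinger form of Ref. [11]. The exponential is the edge contribution, and it increases with exclusion.

## VI. Discussion

We have extended the exact description of the driven Calogero gas to a time-dependent coupling. The scaling solution persists at the macroscopic level, and the only corrections that survive at large $N$ are the phonons of Eq. (6). The suppression of echoes by exclusion found in Ref. [5] comes from a mismatch between cloud and trap. Once that mismatch is removed, exclusion protects the ground state.

The limit $N\to\infty$ is taken at fixed protocol. Our result does not cover sudden quenches, $\lambda\le1/2$, or times growing with $N$. Nor does it give the rate at which $f$ vanishes at unmatched times. It would be interesting to learn how phonon interactions eventually saturate the resonances (14).

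## Appendix A: An inequality independent of the particle number

Constants are uniform in $N$ and in $\beta$ on compact subsets of $(1,\infty)$. Norms $\|\cdot\|_q$ refer to $\mu$, with Euclidean norms on vectors and matrices. Unless stated otherwise, $q\ge2$ is arbitrary and finite, $p=q/(q-1)$, and scalar functions are symmetric.

Put $y=(\beta N/2)^{1/2}z$, so that $\nabla=\nabla_y$, and let $y_{ij}=y_i-y_j$. To act on components of gradients, we extend $L$ to the Dunkl–Ornstein–Uhlenbeck operator on all functions [18]. It has the following properties.

- It is self-adjoint, and $P_r=e^{-rL}$ is a Markov semigroup.
- Its eigenspaces with eigenvalues $0,\dots,n$ span the polynomials of degree at most $n$. We call their projector $\Pi_n$.
- For symmetric $f$, $L\nabla f=\nabla(L-1)f$.
- It obeys $L(fg)=fLg+gLf-2\Gamma(f,g)$. With $s_{ij}$ the exchange of two particles,

$$\Gamma(f,g)=\nabla f\cdot\nabla g+\frac\beta2\sum_{i<j}\frac{(f-f\circ s_{ij})(g-g\circ s_{ij})}{y_{ij}^2}.$$

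For symmetric $f$, write $\nabla^2f$ for the Hessian, $\Lambda_{ij}=(\nabla_if-\nabla_jf)/y_{ij}$, and

$$Q(f)^2=\sum_i\Gamma(\nabla_if,\nabla_if)=|\nabla^2f|^2+\beta\sum_{i<j}\Lambda_{ij}^2 .$$

The commutation rule gives $\|Q(f)\|_2\le\|Lf\|_2$ and $|\nabla P_rf|\le e^{-r}P_r|\nabla f|$. Analyticity of symmetric Markov semigroups and the gradient bounds for nonnegative curvature [19] then give, for every exponent $1<p<\infty$,

$$\|P_rf-\langle f\rangle\|_p+r^{1/2}\|\nabla P_rf\|_p+r\|LP_rf\|_p\le Ce^{-cr}\|f\|_p .\tag{A1}$$

We define $L^{-1}$ to vanish on constants. By Eq. (A1), $\nabla L^{-1}$ is bounded on $L^p$.

**Lemma 1.** *A symmetric polynomial $f$ of degree at most $n$ satisfies $|\Delta f|\le2\sqrt n\,Q(f)$ pointwise.*

*Proof.* Write $f$ as a polynomial $F$ in the power sums $\sum_iy_i^k$, $k\le n$, with partial derivatives $F_k$ and $F_{kl}$. At a given point, $\nabla_if=g(y_i)$ with $g(v)=\sum_kkF_kv^{k-1}$. Moreover,

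$$\nabla_i\nabla_jf=S_{ij}+\delta_{ij}g'(y_i),\qquad S_{ij}=\sum_{k,l}klF_{kl}\,y_i^{k-1}y_j^{l-1}.$$

Complete $\Lambda$ by setting $\Lambda_{ii}=g'(y_i)$. Each column of $S+\Lambda$ is a polynomial in $y_i$ of degree less than $n$, so this matrix has rank at most $n$. Its diagonal entries are $\nabla_i\nabla_if$, and its other entries are $\nabla_i\nabla_jf+\Lambda_{ij}$. Therefore $|\Delta f|=|\mathrm{tr}(S+\Lambda)|\le\sqrt n\,|S+\Lambda|\le2\sqrt n\,Q(f)$. ∎

**Lemma 2.** *For $1<p\le2$, $\|Q(P_rf)\|_p\le Cr^{-1}e^{-cr}\|f\|_p$. If $f$ has degree at most $n$, then $\mathcal S=\Delta L^{-1}$ satisfies*

$$\|\mathcal Sf\|_p\le C\sqrt n\,\ln(2n)\,\|f\|_p .\tag{A2}$$

*Proof.* We use a standard Bochner argument. Let $v=(|\nabla f|^2+\epsilon)^{1/2}$. Multiply $\frac12L|\nabla f|^2=\nabla f\cdot\nabla(L-1)f-Q(f)^2$ by $v^{p-2}$ and average. Since $|\nabla v|\le Q(f)$,

$$(p-1)\langle v^{p-2}Q(f)^2\rangle\le\langle v^{p-1}|\nabla Lf|\rangle .$$

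Hölder's inequality and $\epsilon\to0$ yield $(p-1)\|Q(f)\|_p^2\le\|\nabla f\|_p\|\nabla Lf\|_p$. With Eq. (A1), this proves the first claim.

If $f$ has degree at most $n$, then $P_rf$ is a polynomial of degree at most $n$ in $e^{-r}\in[0,1]$, with norm at most $\|f\|_p$. Markov's polynomial inequality gives $\|Lf\|_p\le2n^2\|f\|_p$, and hence $\|Q(P_rf)\|_p\le Cn^3\|f\|_p$. Integrate the smaller of the two bounds over $r$ and apply Lemma 1. ∎

We record two further estimates. First, let $f=P_rg$ with $r\le1$ and $\|g\|_2\le1$, and put $M=\nabla^2f$. Split $g$ into dyadic blocks of levels. Since derivatives do not raise the degree, Lemma 1 gives

$$\begin{gathered}\|M\|_2\le Cr^{-1},\qquad\|\Gamma(M,M)^{1/2}\|_2+\|\Delta f\|_2\le Cr^{-3/2},\\ \|LM\|_2+\|\nabla\Delta f\|_2\le Cr^{-2},\qquad\|L\Delta f\|_2\le Cr^{-5/2}.\end{gathered}\tag{A3}$$

Second, we need the crude bound

$$\|Q(P_rg)\|_q\le C(N/r)^C\|g\|_{2q}\qquad(r\le1).\tag{A4}$$

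By Rösler's Mehler formula and positivity theorem [18], the kernel of $P_r$ on symmetric functions is proportional to

$$e^{-ae^{-r}(|y|^2+|\tilde y|^2)/2}\int e^{a\,y\cdot v}d\nu_{\tilde y}(v),\qquad a=\frac1{2\sinh r}.$$

Here $\nu_{\tilde y}$ is a permutation-invariant probability measure on $|v|\le|\tilde y|$. Applying $Q$ to the kernel thus costs at most a factor $C(N/r)^C(1+|y|+|\tilde y|)^2$. For the terms $\Lambda_{ij}$, symmetrize under $s_{ij}$ and use $|\tanh x|\le|x|$. Hölder's inequality then gives Eq. (A4).

From now on, $X\prec Y$ means $X\le C_\varepsilon(N/r)^\varepsilon Y$ for every $\varepsilon>0$, where $r$ is the minimum of one and the semigroup times in the formula. The symbol $\|\cdot\|_{2+}$ denotes $\|\cdot\|_q$ for some $q>2$ depending on $\varepsilon$. By interpolation, an $L^2$ estimate upgrades to $L^{2+}$ whenever a crude $L^4$ bound such as (A4) holds.

## Appendix B: Response to a change of coupling

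Let $\partial=\partial/\partial b$ at fixed $z$. For $b$-independent $f$ and $g$,

$$\partial\langle f\rangle=-\langle Wf\rangle,\qquad\partial(\nabla f\cdot\nabla g)=-\nabla f\cdot\nabla g .$$

Also $\partial L=\Delta$ and $\partial\Delta=-\Delta$, so that

$$\partial P_r=-\int_0^rP_{r-\sigma}\Delta P_\sigma\,d\sigma,\qquad\partial\mathcal S=-\mathcal S-\mathcal S^2 .\tag{B1}$$

On polynomials these are finite-dimensional identities. Derivatives of other functions are taken weakly, by pairing with polynomials. The estimates below show that they are represented by $L^2$ functions.

Integration by parts gives $\langle Wf\rangle=\langle\mathcal Sf\rangle$. Hence $\partial^j\langle f\rangle$ is a fixed linear combination of the $\langle\mathcal S^if\rangle$ with $i\le j$. In particular,

$$(\partial^2+\partial)\langle f\rangle=2\langle\mathcal S^2f\rangle .\tag{B2}$$

We can also write $\partial^j\langle f\rangle=\langle W_jf\rangle$, where $W_j$ is a centered polynomial in $W$ and $W_1=-W$. Mehta's integral [20] bounds the cumulants of $W$ by powers of $N$, so $\|W_j\|_q\le CN^C$.

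**Lemma 3.** *For $j\le3$, $\|P_rW_j\|_q\prec r^{-j/2}e^{-cr}$.*

*Proof.* By the crude bound and Eq. (A1), it suffices to treat $N^{-C}\le r\le1$. Put $X=P_rW_j$ and $g=|X|^{q-2}X$, so that $\|X\|_q^q=\langle W_jP_rg\rangle$ and $\|g\|_2\le CN^C$. With $n=\lceil r^{-1}\ln^2N\rceil$, replacing $P_rg$ by $\Pi_nP_rg$ makes an $L^2$ error smaller than any power of $N$. Now apply Eq. (A2) at most $j$ times, and use $\|g\|_p=\|X\|_q^{q-1}$. ∎

Define

$$U_r=P_rW,\qquad G=L^{-1}W,\qquad G_r=P_rG=\int_r^\infty U_\sigma\,d\sigma .$$

Lemma 3 and Appendix A give, for $r\le1$,

$$\begin{gathered}\|\nabla U_r\|_q\prec\min(r^{-1},N^Cr^{-1/2}),\qquad\|Q(U_r)\|_{2+}\prec r^{-3/2},\\ \|G\|_q+\|\nabla G\|_q+\|\nabla G_r\|_q\prec1,\\ \|Q(G_r)\|_{2+}\prec r^{-1/2},\qquad\|\Delta G_r\|_{2+}\prec\min(r^{-1},N^C).\end{gathered}\tag{B3}$$

The norms involving $U_r$ decay exponentially for $r>1$. The last alternative in Eq. (B3) uses $|\Delta f|\le\sqrt N\,Q(f)$.

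Since $LG=W$, integration by parts gives

$$\langle W\,\nabla f\cdot\nabla G\rangle=\langle\nabla^2f(\nabla G,\nabla G)\rangle+\tfrac12\langle|\nabla G|^2Lf\rangle .\tag{B4}$$

Let $R$ be the centered part of $\partial G-\frac12|\nabla G|^2$. Differentiating $\langle\nabla f\cdot\nabla G\rangle=-\partial\langle f\rangle$ and using Eq. (B4), we obtain

$$\langle R\,Lf\rangle=\Theta_0(f),\qquad\Theta_\tau(f)=\langle\nabla^2f(\nabla G_\tau,\nabla G_\tau)\rangle-\langle(W_1+W_2)f\rangle .\tag{B5}$$

Lemma 3 gives $\|L^{-1}W_j\|_2\prec1$ for $j=1,2$. Thus $|\Theta_\tau(f)|\prec\|Lf\|_2$ and $\|R\|_2\prec1$. Equation (B4) and the boundedness of $\nabla L^{-1}$ also give $\|R\|_q\le CN^C$. Since $\langle\partial G\rangle=\|\nabla G\|_2^2$, it follows that

$$\|R\|_{2+}+\|\partial G\|_{2+}\prec1,\qquad\|\nabla\partial G_\tau\|_{2+}\prec\tau^{-1/2}.\tag{B6}$$

For the last bound, insert Eqs. (A1) and (B3) into $\partial G_\tau=P_\tau\partial G-\int_0^\tau P_{\tau-\sigma}\Delta G_\sigma\,d\sigma$.

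We now substitute $u=e^{-ib'G/2}w$ in Eq. (4). As in fast-forward driving [21], this phase supplies the current needed to follow the changing ground state. Up to a global phase,

$$i\partial_sw=Lw+ib'\nabla G\cdot\nabla w-\tfrac12(b''G+b'^2R)\,w .\tag{B7}$$

The term of size $\sqrt N$ has disappeared. It remains to remove the fast part of $R$ and to identify its slow part.

## Appendix C: Removal of the fast excitations

The first step shows that short scales of $G$ hardly feed into long scales of $R$.

**Lemma 4.** *For $\tau\le r\le1$ and $\|g\|_2\le1$, we have $|(\Theta_0-\Theta_\tau)(P_rg)|\prec r^{-3/2}\tau^{1/2}$.*

*Proof.* Let $M=\nabla^2P_rg$ and $\kappa(\sigma_1,\sigma_2)=\langle\nabla U_{\sigma_1}\cdot M\nabla U_{\sigma_2}\rangle$. For $\beta>1$ we have $\nabla W\in L^2$ and $\langle\nabla W\cdot Z\rangle=\langle\nabla\cdot Z\rangle$. Equations (A3) and (B3) therefore give

$$|\kappa(0,\sigma)|=\left|\langle\nabla\Delta P_rg\cdot\nabla U_\sigma+\mathrm{tr}(M\nabla^2U_\sigma)\rangle\right|\prec r^{-2}\sigma^{-1}+r^{-1}\sigma^{-3/2}.$$

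Next, $\partial_\sigma\nabla U_\sigma=-(L+1)\nabla U_\sigma$. Self-adjointness and the product rule yield

$$(\partial_{\sigma_1}-\partial_{\sigma_2})\kappa=\left\langle\nabla U_{\sigma_1}\cdot\left[2\Gamma(M,\nabla U_{\sigma_2})-(LM)\nabla U_{\sigma_2}\right]\right\rangle,$$

where $|\Gamma(M,\nabla U_\sigma)|\le\Gamma(M,M)^{1/2}Q(U_\sigma)$. Integrate from $(0,\sigma_1+\sigma_2)$ to $(\sigma_1,\sigma_2)$, using $\int_0^\infty\|\nabla U_\sigma\|_q\,d\sigma\prec1$. For $\sigma_1\le\sigma_2$ this gives

$$|\kappa(\sigma_1,\sigma_2)|\prec\left(r^{-3/2}\sigma_2^{-3/2}+r^{-2}\sigma_2^{-1}\right)e^{-c\sigma_2}.$$

The difference $(\Theta_0-\Theta_\tau)(P_rg)$ is twice the integral of $\kappa$ over $\sigma_1\le\min(\sigma_2,\tau)$. It is thus $\prec r^{-3/2}\tau^{1/2}+r^{-2}\tau$, which proves the claim. ∎

**Lemma 5.** *For $r_0\le1/4$ there is a function $\chi$ such that*

$$\begin{gathered}\|\chi\|_q\prec r_0,\qquad\|\nabla\chi\|_q\prec r_0^{1/2},\qquad\|\partial\chi\|_2\prec r_0^{1/4},\\ \|R-L\chi-(1+r_0L)P_{r_0}R\|_2\prec r_0^{1/4}.\end{gathered}$$

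*Proof.* For each $r$ set $\tau=r^{3/2}$, and define

$$\langle X_r\,g\rangle=\Theta_\tau(P_rg),\qquad\chi=\int_0^{r_0}rX_r\,dr .$$

Define $Y$ and $\tilde Y$ like $X_r$, with the same $\tau$ but with $P_{r/2}$ and $P_{r/4}$ in place of $P_r$. Then $X_r=P_{r/2}Y$ and $Y=P_{r/4}\tilde Y$. By Lemmas 2 and 3, all three functions have $L^q$ norms $\prec r^{-1}$. By Eq. (A1), the gradients of $X_r$ and $Y$ are $\prec r^{-3/2}$ in $L^q$. This proves the first two bounds.

Lemma 4 gives $\|LX_r-L^2P_rR\|_2\prec r^{-7/4}$. The last bound then follows from $\int_0^{r_0}rL^2P_r\,dr=1-(1+r_0L)P_{r_0}$.

To estimate $\partial\chi$, take $\|g\|_2\le1$, $h=P_{r/2}g$ and $f=P_rg$. Differentiating the definitions gives

$$\langle g\,\partial X_r\rangle=\langle g\,(\partial P_{r/2})Y\rangle+\Theta_\tau\big((\partial P_{r/2})h\big)+\langle WhY\rangle+(\partial\Theta_\tau)(f).$$

The first two terms are $\prec r^{-3/2}$ by Eqs. (B1) and (A3). So is the third, which equals $\langle\nabla G\cdot\nabla(hY)\rangle$. With $M=\nabla^2f$ and $I=M(\nabla G_\tau,\nabla G_\tau)$, the fourth is

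$$-2\langle I\rangle+2\langle M(\nabla\partial G_\tau,\nabla G_\tau)\rangle-\langle\nabla G\cdot\nabla I\rangle-\langle(W_2+W_3)f\rangle .$$

By Eqs. (A3), (B3), (B6) and Lemma 3, this is $\prec r^{-3/2}+r^{-1}\tau^{-1/2}$. Hence $\|\partial X_r\|_2\prec r^{-7/4}$, and integration completes the proof. ∎

## Appendix D: The slow modes

Let $K=\lceil N^{c_0}\rceil$, with $c_0>0$ sufficiently small. We write $\mathcal E$ for any polynomial of bounded degree in the $\rho_l$, $l\le CK$, whose coefficients have total size at most $CK^C/N$.

We use the loop equations [17]. For a polynomial $g$ of one variable,

$$L\sum_ig(z_i)=\sum_iz_ig'(z_i)-\frac1N\sum_{i,j}\frac{g'(z_i)-g'(z_j)}{z_i-z_j}+\frac{1-2/\beta}N\sum_ig''(z_i),$$

where the terms with $i=j$ mean $g''(z_i)$. Take $g=T_k(z/2)$ and expand around the semicircle law on $[-2,2]$. Expanding $\nabla\phi_k\cdot\nabla\phi_l$ and $\Delta\phi_k$ in the same way, we find

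$$L\phi_k=k\phi_k+\mathcal E,\qquad\nabla\phi_k\cdot\nabla\phi_l=k\delta_{kl}+\mathcal E,\qquad\Delta\phi_k=kc_k+\mathcal E .\tag{D1}$$

To bound the errors, apply Gershgorin's theorem to the tridiagonal model of $\mu$ [22]. This gives $\mu(\max_i|z_i|>2+v)\le CNe^{-cNv^2}$. The $L^q$ Poincaré inequality then yields $\|\rho_k-\langle\rho_k\rangle\|_q\le Ck^2$. The error in $L\phi_k$ involves only lower modes, so $\langle L\phi_k\rangle=0$ gives $|\langle\rho_k\rangle|\le C$ by induction.

Consequently $\mathcal E$, $\nabla\mathcal E$ and the operator norm of $\nabla^2\phi_k$ are $O(K^C/N)$ in every $L^q$. The identity $\langle LF\rangle=0$ shows in turn that moments of bounded order of the $\phi_k$ are Gaussian up to $O(K^C/N)$.

We call a quantity *small* if it is $O(K^CN^{-c})$, with $c>0$ and $C$ independent of $c_0$. Define

$$G_k^0=\frac{\phi_k^2-1}{4k}+\frac{c_k\phi_k}k,\qquad R_k^0=\frac{\phi_k^2-1}{8k},$$

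and let $G^0$ and $R^0$ be their sums over $k\le K$.

**Lemma 6.** *With $r_0=K^{-1/2}$ in Lemma 5, $\|G-G^0\|_2+\|R-L\chi-R^0\|_2\le CN^{-c}$. For $k\le K$, the function $Z_k=\nabla\phi_k\cdot\nabla G-\partial\phi_k$ is small in $L^8$.*

*Proof.* Write $\ell_k=\nabla\phi_k\cdot\nabla$. For any test polynomial $h$, integration by parts gives

$$\langle Lh\,\ell_kG\rangle+\langle h\,\nabla L\phi_k\cdot\nabla G\rangle=\langle h\,\ell_kW\rangle+2\langle\nabla^2\phi_k(\nabla h,\nabla G)\rangle .$$

By Eq. (D1), $\ell_kW=(L+\Delta)\phi_k=(L+k)\partial\phi_k+\mathcal E$. Hence

$$|\langle Z_k(L+k)h\rangle|\prec K^CN^{-1}\|(L+k)h\|_2 .$$

Thus $Z_k$ is small in $L^2$, and also in $L^8$ by interpolation with Eq. (B3). Since $\ell_kG^0=\partial\phi_k+\mathcal E$, the same holds for $\ell_k(G-G^0)$.

A polynomial $f$ of degree at most $K$ has the form $F(\phi_1,\dots,\phi_K)$. The matrix $\nabla\phi_k\cdot\nabla\phi_l$ exceeds $1/2$ except on an event whose probability is smaller than any power of $N$. Off this event, the chain rule bounds the first two derivatives of $F$ in terms of $|\nabla f|$ and $|\nabla^2f|$. On it, Hölder's inequality makes all contributions negligible.

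Put $\Delta^0=\sum_{k\le K}(\ell_k^2/k+c_k\ell_k)$. For $\|f\|_2\le1$, the chain rule and Eq. (D1) now show that

$$\nabla f\cdot\nabla(G-G^0),\qquad\nabla^2f\big(\nabla(G-G^0),\nabla(G+G^0)\big),\qquad(\Delta-\Delta^0)f\tag{D2}$$

are small in $L^{3/2}$. The first estimate makes $\Pi_K(G-G^0)$ small. The rest of $G-G^0$ has norm at most $K^{-1/2}\|\nabla(G-G^0)\|_2\prec K^{-1/2}$. This proves the claim for $G$.

Now let $h$ have degree at most $K$ and $\|h\|_2\le1$. By Eqs. (B5) and (B2),

$$\langle R\,L^2h\rangle=\langle(\nabla^2Lh)(\nabla G,\nabla G)\rangle-2\langle\nabla G\cdot\nabla\Delta h\rangle .$$

Using Eq. (D2), replace $G$ by $G^0$. The last term becomes $-2\langle W^0\Delta h\rangle$ with $W^0=LG^0$, and there we replace $\Delta$ by $\Delta^0$. Moving all derivatives off $h$ gives, up to a small error, $\langle hZ\rangle$ with

$$Z=L\left[(W^0)^2-\nabla G^0\cdot\nabla W^0-\tfrac12L|\nabla G^0|^2\right]-2(\Delta^0)^\dagger W^0 .$$

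Here $\ell_k^\dagger X=XL\phi_k-\ell_kX$. Thus $Z$ is built from the $\phi_k$ using only products, $L$ and scalar products of gradients. Up to a term $\mathcal E$, it can be evaluated with the errors in Eq. (D1) set to zero.

In that Gaussian algebra, with colons denoting Wick ordering, $W^0=\sum_k(\frac12{:}\phi_k^2{:}+c_k\phi_k)$. The bracket equals ${:}(W^0)^2{:}+\frac14\sum_k{:}\phi_k^2{:}$, while $2(\Delta^0)^\dagger W^0=L\,{:}(W^0)^2{:}$. Therefore

$$Z=\sum_{k\le K}\frac k2(\phi_k^2-1)+\mathcal E=L^2R^0+\mathcal E ,$$

and $\Pi_K(R-R^0)$ is small.

The multiplier $(1+r_0L)P_{r_0}$ is negligible above level $K$. It changes $R^0$ by at most $Cr_0^{1/2}\|\nabla R^0\|_2\le C(r_0\ln K)^{1/2}$. Lemma 5 now gives the claim for $R$. ∎

## Appendix E: Derivation of the fidelity and defect statistics

Divide the wave function of oscillator $k$ of Sec. III by its instantaneous vacuum, and call the ratio $u_k$. At fixed $\rho_k$ it obeys Eq. (4), with $L$ and $W$ replaced by

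$$L_k=k\left(-\partial_{\phi_k}^2+\phi_k\partial_{\phi_k}\right),\qquad L_kG_k^0=\tfrac12(\phi_k^2-1)+c_k\phi_k .$$

We have $k\,\partial_{\phi_k}G_k^0=\partial\phi_k$, and $\partial G_k^0-\frac k2(\partial_{\phi_k}G_k^0)^2=R_k^0+\text{const}$. The substitution $u_k=e^{-ib'G_k^0/2}v_k$ therefore gives, at fixed $\phi_k$ and up to a phase,

$$i\partial_sv_k=\left[L_k-\tfrac12(b''G_k^0+b'^2R_k^0)\right]v_k,\qquad v_k(0)=1 .\tag{E1}$$

Fix $J$. Let $V(\phi_1,\dots,\phi_J,s)$ be $\prod_{k\le J}v_k$ times a smooth cutoff of compact support. Each $v_k$ describes a Gaussian state. We can thus take the cutoff so wide that it changes both this product and its evolution equation by at most $J^{-1/2}$ in Gaussian norm, uniformly up to the final time.

Insert the trial function

$$w_{\rm app}=V\left(1+\tfrac12b'^2\chi\right)$$

into Eq. (B7). We combine the term containing $L\chi$ with the one containing $R$. Every other term with a factor $\chi$, $\nabla\chi$ or $\partial\chi$ tends to zero in $L^2$, by Lemma 5 and Eqs. (B3) and (B6).

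The transport term cancels the time dependence of the $\phi_k$, up to the small functions $Z_k$. By Lemma 6 and Eqs. (D1) and (E1), the residual consists of terms that vanish as $N\to\infty$, the cutoff error, and

$$\tfrac12V\sum_{J<k\le K}\left(b''G_k^0+b'^2R_k^0\right).\tag{E2}$$

Split this sum at a fixed $J_1>J$. The modes $J<k\le J_1$ become independent of $V$ as $N\to\infty$, so they contribute at most $CJ^{-1/2}$ to the norm. By the moment estimates of Appendix D, the others contribute at most $C\|V\|_\infty J_1^{-1/2}$. Letting $J_1\to\infty$ bounds the upper limit of the norm of (E2) by $CJ^{-1/2}$.

The exact evolution is unitary, so the error is at most the initial error plus the time integral of the residual norm. We restore the phase $e^{-ib'G/2}$ and replace $G$ in it by $\sum_{k\le J}G_k^0$, using the same splitting. This gives

$$\limsup_{N\to\infty}\ \inf_\theta\Big\|u-e^{i\theta}\,V\prod_{k\le J}e^{-ib'G_k^0/2}\Big\|_2\le CJ^{-1/2}.\tag{E3}$$

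Up to the cutoff, the comparison function is $\prod_{k\le J}u_k$. Its overlaps with the $\mathsf H_{\mathbf n}$ converge to their Gaussian values. Letting $J\to\infty$ proves Eq. (9), and the limits sum to one because $\sum_k[1-p_k(0)]<\infty$.

By Eq. (D1), the $\mathsf H_{\mathbf n}$ are asymptotically orthonormal eigenfunctions of $L$ with eigenvalues $\sum_kkn_k$. The defect number therefore converges in law to $\sum_kkn_k$, with independent $n_k$. Finally, we use

$$\left\|e^{\eta a^{\dagger2}/2+\gamma a^\dagger}|0\rangle\right\|^2=\frac1{\sqrt{1-|\eta|^2}}\exp\frac{|\gamma|^2+\mathrm{Re}(\bar\eta\gamma^2)}{1-|\eta|^2}.$$

With $|A_k|^2-|B_k|^2=1$, this gives Eq. (10). Replacing $(\eta_k,\gamma_k)$ by $(\alpha^k\eta_k,\alpha^{k/2}\gamma_k)$ gives Eq. (11). ∎
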